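\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem*{IntroCor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\FP}{\mathrm{FP}_{\infty}}
\newcommand{\LHF}{\mathrm{LH}\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Weak coherence and expanders]{Weak coherence of groups without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldfarb proved that finitely generated groups with straight finite decomposition complexity are weakly coherent. We prove the same for every finitely generated group that contains no expanders, and so for all groups with property A or with a coarse embedding in Hilbert space. More precisely, all split insular modules over a group are of type $\FP$ if and only if the group contains no expanders.

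When such a group is torsion-free and lies in Kropholler's hierarchy, it is weakly regular coherent, and the global dimension of the coefficient ring is a sharp bound for the length of the resolutions. We also find weakly regular coherent groups that do contain expanders.
\end{abstract}

\maketitle

\section*{Introduction}

Group rings of infinite groups are seldom noetherian, so finite projective resolutions over them are hard to come by. Carlsson and Goldfarb \cite{CG04} singled out a class of $R[\Gamma]$-modules, defined through the coarse geometry of $\Gamma$, and resolved them when $\Gamma$ has finite asymptotic dimension (FAD). The resulting properties of $\Gamma$, weak coherence and weak regular coherence, take the place of Waldhausen's regular coherence \cite{Wa} in their approach to the $K$-theory of $R[\Gamma]$.

Goldfarb \cite{Go} showed that groups with straight finite decomposition complexity (sFDC) are weakly coherent, and that they are weakly regular coherent if they are also torsion-free and belong to Kropholler's class $\LHF$. Goldfarb and Grossman \cite{GG18,GG20} later established permanence theorems for a related condition, coarse coherence. Groups with sFDC have Yu's property A, and the group constructions in those two papers preserve property A. As far as we know, weak coherence has not been proved for all groups with property A, or for any group without it.

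In this paper the decomposition hypothesis is replaced by the absence of expanders. We work with split insular $\Gamma$-modules (Definition \ref{D:module}). They include all the modules that occur in the definition of weak coherence, and for them the new hypothesis is necessary as well as sufficient.

\begin{MainThm}
Let $\Gamma$ be a finitely generated group and $R$ a nonzero left noetherian ring. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ contains no expanders.
\item Every split insular $\Gamma$-module is finitely generated over $R[\Gamma]$.
\item Every split insular $\Gamma$-module is of type $\FP$ over $R[\Gamma]$.
\end{enumerate}
Suppose that these conditions hold, that $\Gamma$ is in $\LHF$, that the orders of its finite subgroups are invertible in $R$, and that $R$ has global dimension $g<\infty$. Then every split insular $\Gamma$-module has a resolution of length at most $g$ by finitely generated projective $R[\Gamma]$-modules.
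\end{MainThm}

\begin{IntroCor}
Let $\Gamma$ be a finitely generated group without expanders, for instance one that has property A or embeds coarsely in Hilbert space. Then $\Gamma$ is weakly coherent. If $\Gamma$ is in $\LHF$, then it is weakly regular coherent if and only if it is torsion-free.
\end{IntroCor}

This applies to all finitely generated amenable groups, among them Grigorchuk's group, and to $\mathrm{Out}(F_n)$, which has property A by \cite{BGH}. It applies to Osajda's groups \cite{Os} that embed in Hilbert space and fail property A, hence fail sFDC. It also applies to the groups of Arzhantseva--Tessera \cite{AT}, which have neither expanders nor a coarse embedding in Hilbert space. In Section \ref{S:appl} we deduce an extension of the Cartan isomorphism of \cite{CG16}, and we use a limit argument to produce weakly regular coherent groups that contain expanders.

Two natural questions are not settled here. We do not know whether every finitely generated group is weakly coherent: the modules that prove (2)$\Rightarrow$(1) have no finite presentation, so they say nothing about this. We also do not know whether $\LHF$ can be omitted from the Corollary.

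The basic move, cutting a set into two well separated families, comes from \cite{Go}. There the cutting ends after a bounded number of rounds, which allows one to control the syzygies one at a time. Without expanders each round only makes the pieces smaller by a large factor. The number of rounds is then unbounded, and control of the syzygies is lost. We work instead with one infinitely generated resolution, filter it by the size of supports, and push each stage of the filtration into an earlier one. Finiteness follows in the manner of Brown's criterion \cite{Br}.

\section{Geometric preliminaries}\label{S:geom}

Throughout, $\Gamma$ is a finitely generated group with a left-invariant word metric $d$. We write $A[r]$ for the set of points within distance $r$ of a subset $A$, and $\vol(r)$ for the number of points in the ball $e[r]$. A family of subsets is \textit{$r$-disjoint} if points of different members are more than $r$ apart. The \textit{$r$-components} of a set are the classes of the equivalence relation on it generated by $d(x,y)\le r$. They form an $r$-disjoint family.

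\begin{Def}
Let $r\ge1$ be an integer and $h>0$. A finite set $Y\subset\Gamma$ is an \textit{$(r,h)$-expander} if
\[
|(U[r]\cap Y)\setminus U|\ge h|U| \quad\text{for all } U\subset Y \text{ with } |U|\le |Y|/2 .
\]
We say that $\Gamma$ \textit{contains expanders} if there are arbitrarily large $(r,h)$-expanders in $\Gamma$ for some fixed $r$ and $h$.
\end{Def}

The condition is independent of the generating set. Hume \cite{Hu} showed that it fails exactly when the separation profile of $\Gamma$ is sublinear. The geometric properties mentioned so far are related as follows:
\begin{multline*}
\text{FAD}\ \Longrightarrow\ \text{sFDC}\ \Longrightarrow\ \text{property A}\\
\Longrightarrow\ \text{coarse embedding in Hilbert space}\ \Longrightarrow\ \text{no expanders}.
\end{multline*}
The first two implications are in \cite{DZ} and the third is in \cite{Yu}. The last is the familiar consequence of the Poincar\'e inequality for expanders, see \cite{Hu}.

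\begin{Def}
The \textit{size} $\|A\|$ of a finite set $A\subset\Gamma$ is the least number of vertices in a connected subgraph of the Cayley graph that contains $A$.
\end{Def}

Size is monotone and invariant under translation. It bounds both the cardinality and the diameter, so there are finitely many sets of a given size up to translation. For integers $r\ge 1$ we have
\[
\|A[r]\|\le \vol(r)\,\|A\|,
\]
and $\|A\|\le r|A|$ if $A$ has a single $r$-component.

We use the absence of expanders only through the next lemma. It is a version of the known relation between expanders and separators \cite{BPTW,Hu}.

\begin{Lem}\label{L:cut}
Suppose $\Gamma$ contains no expanders. Given an integer $r\ge1$ and $0<\varepsilon\le1$, there is $n_0$ with the following property. If $n\ge n_0$, then every set $B\subset \Gamma$ with $|B|\le n$ is the union of two $r$-disjoint families of subsets of size at most $\varepsilon n$.
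\end{Lem}

\begin{proof}
Put $\eta=\varepsilon/r$ and $h=\eta/(1+\log_2(1/\eta))$. Choose $k$ so that no $(r,h)$-expander has more than $k$ points, and let $n_0=k/\eta$.

We build a set $Z\subset B$ and a partition of $B\setminus Z$ into $r$-disjoint parts, starting with $Z=\emptyset$ and the single part $B$. A part $Y$ with more than $\eta n$ points is not an $(r,h)$-expander. So it has a subset $U$ with $|U|\le|Y|/2$ for which $N=(U[r]\cap Y)\setminus U$ has fewer than $h|U|$ points. Add $N$ to $Z$, replace $Y$ by the two parts $U$ and $Y\setminus U[r]$, and charge $h$ to each point of $U$.

The process ends when all parts have at most $\eta n$ points. A point is charged only while its part has more than $\eta n$ points, and each charge at least halves that part. Thus it is charged at most $1+\log_2(1/\eta)$ times, and $|Z|\le\eta n$. The $r$-components of $B\setminus Z$ and the $r$-components of $Z$ are the required families.
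\end{proof}

\section{Filtered modules over a group}\label{S:modules}

From now on $R$ is a left noetherian ring and $\Lambda=R[\Gamma]$. The following notions are those of \cite{Go}, except that we index filtrations by finite subsets.

\begin{Def}\label{D:module}
A \textit{$\Gamma$-module} is a left $\Lambda$-module $M$ together with finitely generated $R$-submodules $M(A)$, one for each finite $A\subset\Gamma$. We require that $M(A)$ increases with $A$, that $M(\emptyset)=0$, that $M(\gamma A)=\gamma M(A)$, and that $M$ is the union of the $M(A)$. For an integer $\delta\ge1$, the module $M$ is called
\begin{itemize}
\item \textit{$\delta$-lean} if $M(A)\subset\sum_{x\in A}M(x[\delta])$,
\item \textit{$\delta$-split} if $M(A\cup B)\subset M(A[\delta])+M(B[\delta])$,
\item \textit{$\delta$-insular} if $M(A)\cap M(B)\subset M(A[\delta]\cap B[\delta])$,
\end{itemize}
for all finite $A$ and $B$. We drop $\delta$ when its value does not matter.
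\end{Def}

Lean modules are split. A lean module in the sense of \cite{Go} is filtered by all subsets of $\Gamma$, but each of its elements lies in $M(A)$ for some finite $A$. It is therefore a $\Gamma$-module in our sense.

A free module $F=\Lambda^n$ is filtered by letting $F(A)$ consist of the vectors whose coordinates are supported in $A$. A $\Lambda$-homomorphism $\varphi\colon F_1\to F_0$ between such modules is \textit{$b$-bicontrolled} if
\[
\varphi F_1(A)\subset F_0(A[b]) \quad\text{and}\quad \varphi(F_1)\cap F_0(A)\subset\varphi F_1(A[b])
\]
for all finite $A$. The first inclusion always holds for large $b$. If both hold for some $b$, then $\varphi$ is an \textit{admissible presentation} of its cokernel.

\begin{Prop}\label{P:admissible}
A module with an admissible presentation is a lean insular $\Gamma$-module.
\end{Prop}

\begin{proof}
Let $M$ be the cokernel of a $b$-bicontrolled $\varphi\colon F_1\to F_0$, and let $M(A)$ be the image of $F_0(A)$. This filtration is lean. Suppose $u\in F_0(A)$ and $u'\in F_0(B)$ have the same image in $M$. Then $u-u'=\varphi(w)+\varphi(w')$ with $w\in F_1(A[b])$ and $w'\in F_1(B[b])$. The element $u-\varphi(w)=u'+\varphi(w')$ has that image too, and it lies in $F_0(A[2b]\cap B[2b])$.
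\end{proof}

Until the end of Corollary \ref{C:FP} we fix a $\Gamma$-module $M$ that is $\delta$-split and $\delta$-insular, and we put
\[
t=4\delta,\qquad C=\vol(t).
\]

\begin{Lem}\label{L:disjoint}
Let $\{A_\alpha\}$ be a finite family of finite sets with union $A$.
\begin{enumerate}
\item If the family is $2\delta$-disjoint, then the sum $\sum M(A_\alpha)$ is direct.
\item If the family is $5\delta$-disjoint, then $M(A)\subset\sum M(A_\alpha[\delta])$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) holds because insularity gives $M(A_\alpha)\cap M(A\setminus A_\alpha)=0$.

For (2), let $m\in M(A)$. For each $\alpha$ choose $m_\alpha\in M(A_\alpha[\delta])$ so that $m-m_\alpha\in M((A\setminus A_\alpha)[\delta])$. The element $w=m-\sum m_\alpha$ lies in $M(A[\delta])$ and in $M((A\setminus A_\alpha)[\delta])$ for every $\alpha$. For a set of indices $J$, let $A^J$ be the union of the $A_\beta$ with $\beta\notin J$. If $w\in M(A^J[2\delta])$, then insularity and $5\delta$-disjointness give
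\[
w\in M\big(A^J[3\delta]\cap(A\setminus A_\alpha)[2\delta]\big)\subset M\big(A^{J\cup\{\alpha\}}[2\delta]\big).
\]
Starting from $J=\emptyset$ and adding the indices one by one, we reach $w\in M(\emptyset)=0$.
\end{proof}

We now construct a free $\Lambda$-resolution $P$ of $M$ that is exact over every finite set. We treat it as an augmented complex, with $P_{-1}=M$, $P_{-1}(A)=M(A)$ and $P_{-2}=0$. In particular every element of $M$ is a cycle.

Suppose $P_{i-1}$ and its finitely generated $R$-submodules $P_{i-1}(A)$ have been defined. Choose one set $A$ from each $\Gamma$-orbit of nonempty finite subsets, and choose finitely many $R$-generators for the cycles in $P_{i-1}(A)$. For each chosen generator $z$, give $P_i$ a free $\Lambda$-generator $p$ with $\partial p=z$. The translates $\gamma p$ are called \textit{cells}, and we set $\supp(\gamma p)=\gamma A$. Let $P_i(B)$ be the $R$-span of the cells with support contained in $B$. There are finitely many such cells when $B$ is finite, so the induction continues. The result has these properties.
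\begin{itemize}
\item The cells form an $R$-basis of each $P_i$, $i\ge0$, and have nonempty supports.
\item For every finite $A$, the modules $P_i(A)$, $i\ge-1$, form an exact subcomplex $P(A)$.
\item The cells with support of size at most $n$, together with $M$ in degree $-1$, span a subcomplex $P^n$. For $i\ge0$, the $\Lambda$-module $P^n_i$ is finitely generated and free.
\end{itemize}
Here $n$ may be any positive real number. We write $P^n(A)=P^n\cap P(A)$.

\begin{Lem}\label{L:homotopy}
Let $\theta$ be an $R$-linear chain map from $P(B)$ or $P^n$ to $P$, defined in degrees at most $k$ and equal to the identity in degree $-1$. Suppose $\theta(p)\in P(\supp(p)[s])$ for all cells $p$. Then there is an $R$-linear map $h$ of degree one, defined in the same degrees and zero in degree $-1$, such that
\[
p-\theta(p)=\partial h(p)+h(\partial p),\qquad h(p)\in P(\supp(p)[s]).
\]
\end{Lem}

\begin{proof}
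By induction on the degree, $p-\theta(p)-h(\partial p)$ is a cycle in the exact complex $P(\supp(p)[s])$. Let $h(p)$ be a chain in that complex with this boundary.
\end{proof}

The next proposition is the Mayer--Vietoris step. Its constants depend neither on the degree nor on $m$.

\begin{Prop}\label{P:local}
Let a finite set $B$ be the union of two $11\delta$-disjoint families $\{Y_\alpha\}$ and $\{Z_\beta\}$ of subsets of size at most $m$. Then for each $i\ge-1$, every cycle in $P_i^m(B)$ bounds in $P^{Cm}(B[t])$.
\end{Prop}

\begin{proof}
Fix $A\subset B$ for the moment. For $s\le 4\delta$ put $Y^s_\alpha=(A\cap Y_\alpha)[s]$ and $Z^s_\beta=(A\cap Z_\beta)[s]$, and let $Y^s$ and $Z^s$ be the unions of these two families. Let $Q^s(A)$ be the complex, in degrees $i \ge0$, spanned by the cells whose support lies in some $Y^s_\alpha$ or some $Z^s_\beta$. It increases with $A$ and $s$. We establish three facts.

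\smallskip
(a) \textit{$M(A)\subset\partial Q_0^{2\delta}(A)$.}

Since $M$ is split, $M(A)\subset M(Y^\delta)+M(Z^\delta)$. By Lemma \ref{L:disjoint}(2) this is contained in $\sum M(Y_\alpha^{2\delta})+\sum M(Z_\beta^{2\delta})$.

\smallskip
(b) \textit{If $z\in Q_0^{2\delta}(A)$ and $\partial z=0$, then $z$ bounds in $Q^{4\delta}(A)$.}

Write $z=\sum y_\alpha-\sum z_\beta$ with $y_\alpha\in P_0(Y_\alpha^{2\delta})$ and $z_\beta\in P_0(Z_\beta^{2\delta})$. By insularity, the element $u=\sum\partial y_\alpha=\sum\partial z_\beta$ lies in $M(Y^{3\delta}\cap Z^{3\delta})$. The sets $Y_\alpha^{3\delta}\cap Z_\beta^{3\delta}$ are $5\delta$-disjoint. Lemma \ref{L:disjoint}(2) therefore gives
\[
u=\sum_{\alpha,\beta}\partial c_{\alpha\beta},\qquad c_{\alpha\beta}\in P_0(Y_\alpha^{4\delta}\cap Z_\beta^{4\delta}).
\]
The families $\{Y_\alpha^{4\delta}\}$ and $\{Z_\beta^{4\delta}\}$ are $3\delta$-disjoint. By Lemma \ref{L:disjoint}(1), the chains $y_\alpha-\sum_\beta c_{\alpha\beta}$ and $z_\beta-\sum_\alpha c_{\alpha\beta}$ are cycles. They bound in $P(Y_\alpha^{4\delta})$ and $P(Z_\beta^{4\delta})$ respectively, and $z$ is the sum of the former minus the sum of the latter.

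\smallskip
(c) \textit{$H_i(Q^{4\delta}(A))=0$ for $i\ge1$.}

A cell is supported in at most one $Y_\alpha^{4\delta}$ and at most one $Z_\beta^{4\delta}$. So there is a short exact sequence of complexes in degrees $i\ge0$,
\[
0\to\bigoplus_{\alpha,\beta}P(Y_\alpha^{4\delta}\cap Z_\beta^{4\delta})\to\bigoplus_\alpha P(Y_\alpha^{4\delta})\oplus\bigoplus_\beta P(Z_\beta^{4\delta})\to Q^{4\delta}(A)\to0 .
\]
The first two complexes have homology only in degree $0$. The map between their homology groups is injective, because for each $\alpha$ the sum $\sum_\beta M(Y_\alpha^{4\delta}\cap Z_\beta^{4\delta})$ is direct. This proves (c).

\smallskip
Fact (a) with $A=B$ settles the case $i=-1$, since $Q^{4\delta}(B)\subset P^{Cm}(B[t])$. For the other cases, define an $R$-linear chain map $\theta\colon P(B)\to P$ that is the identity in degree $-1$ and satisfies
\[
\theta(p)\in Q^{2\delta}(\supp p)\ \text{ in degree } 0,\qquad \theta(p)\in Q^{4\delta}(\supp p)\ \text{ in positive degrees.}
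\]
This is done one cell at a time, using (a) in degree $0$, (b) in degree $1$, and (c) afterwards. Let $h$ be given by Lemma \ref{L:homotopy} with $s=t$.

If $z\in P^m_i(B)$ is a cycle and $i\ge0$, then $z=\theta(z)+\partial h(z)$. The chain $h(z)$ lies in $P^{Cm}(B[t])$. The cycle $\theta(z)$ bounds in $Q^{4\delta}(B)$ by (b) or (c).
\end{proof}

\begin{Prop}\label{P:compress}
Suppose $\Gamma$ contains no expanders, and let $k\ge0$ and $\lambda\ge2$. There is $n_1$ such that for every $n\ge n_1$ there is an $R$-linear chain map $\rho\colon P^n\to P^{n/\lambda}$, defined in degrees at most $k$ and equal to the identity on $M$, with $\rho(p)\in P(\supp(p)[(k+1)t])$ for all cells $p$.
\end{Prop}

\begin{proof}
Put $m=n/(\lambda C^{k+1})$. Apply Lemma \ref{L:cut} with $r=11\delta$ and $\varepsilon=1/(\lambda C^{2k+1})$. For large $n$, it shows that every set with at most $C^kn$ points is the union of two $11\delta$-disjoint families of sets of size at most $m$.

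We define $\rho$ on the $i$-cells of $P^n$ by induction on $i\le k$, in such a way that
\[
\rho(p)\in P^{C^{i+1}m}\big(\supp(p)[(i+1)t]\big).
\]
Given an $i$-cell $p$, let $B=\supp(p)[it]$. Then $|B|\le C^kn$, and $\rho(\partial p)$ is a cycle in $P_{i-1}^{C^im}(B)$. Proposition \ref{P:local}, with $C^im$ in place of $m$, provides a chain $\rho(p)$ of the required kind with boundary $\rho(\partial p)$.
\end{proof}

Iterating this map fills all cycles by small cells, close to where the cycles lie.

\begin{Thm}\label{T:fill}
Suppose $\Gamma$ contains no expanders. Let $i\ge-1$, $a\ge1$, $\lambda\ge2$, and put $T=(i+2)t$. There is $a'\ge a$ such that, for every nonempty finite set $A$, every cycle in $P_i^a(A)$ bounds in $P^{a'}\big(A[T\log_\lambda\|A\|]\big)$.
\end{Thm}

\begin{proof}
Take $n_1$ from Proposition \ref{P:compress} with $k=i+1$, and put
\[
a'=\max\{n_1,\ \lambda\vol(T)\,a\}.
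\]
Let $z\in P_i^a(A)$ be a cycle. Suppose $z=\partial w$ with $w\in P^n(A')$, where $A'\supset A$ and $n>a'$. Let $\rho$ be the chain map for this $n$, and let $h$ be given by Lemma \ref{L:homotopy} with $s=T$. Then
\[
z=\rho(z)+\partial h(z)=\partial\big(\rho(w)+h(z)\big).
\]
The cells of $h(z)$ have supports of size at most $\vol(T)\,a\le n/\lambda$. Hence $z$ bounds in $P^{n/\lambda}(A'[T])$.

By exactness of $P(A)$ we may start with $A'=A$ and $n=\|A\|$. Repeat the step until $n\le a'$. Since $a'\ge\lambda$, this takes at most $\log_\lambda\|A\|$ steps.
\end{proof}

A $\Lambda$-module is of \textit{type $\FP$} if it can be resolved by finitely generated projective modules. We use the criterion of Bieri and Eckmann \cite[Theorem 1.3]{Bi}: $M$ is of type $\FP$ if and only if, for every set $I$, the map $\Lambda^I\otimes_\Lambda M\to M^I$ is bijective and $\Tor_i^\Lambda(\Lambda^I,M)=0$ for all $i\ge1$. In that case the functors $\Tor_i^\Lambda(-,M)$ commute with all direct products.

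\begin{Cor}\label{C:FP}
If $\Gamma$ contains no expanders, then every split insular $\Gamma$-module is of type $\FP$.
\end{Cor}

\begin{proof}
For $i\ge0$ the module $P^n_i$ is finitely generated and free, so $\Lambda^I\otimes_\Lambda P_i$ is the union over $n$ of the products $(P_i^n)^I$. By Theorem \ref{T:fill}, every cycle in $(P^a_i)^I$ bounds in $(P^{a'})^I$, for each $i\ge-1$. Thus $\Lambda^I\otimes_\Lambda P_i$, $i\ge0$, is a resolution of $M^I$, and the criterion applies.
\end{proof}

For the converse we attach a generator to the majority of an expander.

\begin{Prop}\label{P:converse}
If $\Gamma$ contains expanders and $R\ne0$, then there is a split insular $\Gamma$-module that is not finitely generated.
\end{Prop}

\begin{proof}
Let $Y_1,Y_2,\ldots$ be $(r,h)$-expanders with $|Y_j|\to\infty$. Let $M$ be the free $\Lambda$-module on generators $s_1,s_2,\ldots$, and let $M(A)$ be the $R$-span of the elements $\gamma s_j$ such that
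\[
|A\cap\gamma Y_j|>\tfrac23|Y_j| .
\]
Only finitely many pairs $(\gamma,j)$ qualify for a given finite $A$, so $M$ is a $\Gamma$-module.

Choose an integer $q$ with $(1+h)^q>3/2$, and put $\delta=2qr$. Let $Y=\gamma Y_j$. If $U\subset Y$ contains at least a third of $Y$, then $U[qr]$ contains more than half of $Y$. Any two such sets $U$ therefore come within distance $\delta$ of each other. It follows that $U[\delta]$ contains more than two thirds of $Y$.

If $A\cup B$ contains more than two thirds of $Y$, then $A$ or $B$ contains a third of $Y$. So $M$ is $\delta$-split. If both $A$ and $B$ contain more than two thirds of $Y$, then $A\cap B$ contains a third of $Y$. So $M$ is $\delta$-insular.
\end{proof}

\begin{Rem}
A group without expanders is also coarsely coherent in the sense of \cite{GG18}. This means that the kernel $K$ of a bicontrolled epimorphism from a lean filtered module to an insular one is the sum of the submodules $K(x[n])$, $x\in\Gamma$, for some $n$. Indeed, by \cite[Propositions 2.3 and 2.4]{Go} the kernel is split and satisfies Lemma \ref{L:disjoint}(2), with other constants. Once $\|A\|$ is large, Lemma \ref{L:cut} then places $K(A)$ in a sum of submodules $K(A')$ with $\|A'\|\le\|A\|/2$, and induction on size finishes the argument.
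\end{Rem}

\section{Applications}\label{S:appl}

\subsection{Weak regular coherence of groups without expanders}

\begin{Def}[\cite{CG04,Go}]
The group $\Gamma$ is \textit{weakly coherent} if, for every noetherian ring $R$, all $R[\Gamma]$-modules with admissible presentations are of type $\FP$. It is \textit{weakly regular coherent} if, for every noetherian ring $R$ of finite global dimension, all such modules have finite resolutions by finitely generated projective modules.
\end{Def}

To bound the length of resolutions we prove a vanishing theorem for $\Tor$. For a right $R$-module $V$, let $V[[\Gamma]]$ be the right $\Lambda$-module of all formal sums $\sum_{x\in\Gamma}v_xx$ with $v_x\in V$.

\begin{Lem}\label{L:series}
Suppose $\Gamma$ contains no expanders, $M$ is a split insular $\Gamma$-module, and $V$ is a flat right $R$-module. Then $\Tor_i^\Lambda(V[[\Gamma]],M)=0$ for all $i\ge1$.
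\end{Lem}

\begin{proof}
Write $S(\ell,\ell')=e[\ell']\setminus e[\ell]$. For positive integers $\kappa$ and $\ell$, the set $S(\ell,\kappa\ell)$ has size at most $\vol(1)^{\kappa\ell}$. Theorem \ref{T:fill} with $\lambda\ge\vol(1)^{2\kappa T}$ therefore gives the following.
\begin{itemize}
\item[$(*)$] Given a degree, $a$ and $\kappa$, there is $a'\ge a$ such that for all $\ell$, every cycle of that degree in $P^a(S(\ell,\kappa\ell))$ bounds in $P^{a'}(S(\ell/2,(\kappa+1)\ell))$.
\end{itemize}
Because $V$ is flat, $(*)$ also holds in the exact complex $V\otimes_RP$.

In nonnegative degrees, $V[[\Gamma]]\otimes_\Lambda P^n$ consists of the possibly infinite sums of cells of $P^n$ with coefficients in $V$, and $V[[\Gamma]]\otimes_\Lambda P$ is the union of these complexes. Let $z$ be a cycle of degree $i\ge1$ in $V[[\Gamma]]\otimes_\Lambda P^a$. Fix $j_0\ge2$ with $2^{j_0}\ge a$. For $j\ge j_0$, let $z_j$ be the finite part of $z$ formed by the cells whose supports meet $e[2^j]$.

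The cycle $\partial z_j=-\partial(z-z_j)$ is supported in $S(2^j,2^{j+1})$. By $(*)$ it equals $\partial b_j$ for a finite chain $b_j$ in $V\otimes_RP^{a'}$ supported in $S(2^{j-1},3\cdot2^j)$. Then $w_j=z_j-b_j$ is a finite cycle, and $w_j$ converges to $z$ coefficient by coefficient.

The cycle $w_{j+1}-w_j$ is supported in $S(2^{j-1},6\cdot2^j)$. By $(*)$ with $\kappa=12$, it equals $\partial u_j$ for a finite chain $u_j$ in $V\otimes_RP^{a''}$ supported outside $e[2^{j-2}]$. Here $a''$ does not depend on $j$. Also $w_{j_0}=\partial u$ for some finite chain $u$. Each cell occurs in only finitely many $u_j$, so $u+\sum_{j\ge j_0}u_j$ is a chain in $V[[\Gamma]]\otimes_\Lambda P$. Its boundary is $z$.
\end{proof}

Kropholler's hierarchy \cite{Kr93} is defined by transfinite induction. The class $\mathrm{H}_0\mathcal F$ consists of the finite groups. A group is in $\mathrm{H}_\alpha\mathcal F$ if it acts cellularly on a finite-dimensional contractible complex so that the stabilizer of each cell fixes that cell pointwise and lies in $\mathrm{H}_\beta\mathcal F$ for some $\beta<\alpha$. A finitely generated group is in $\LHF$ exactly when it is in some $\mathrm{H}_\alpha\mathcal F$. Examples are the groups with a finite $K(\Gamma,1)$. The induction in the next proof follows the method of \cite{Kr93,Kr99}.

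\begin{Thm}\label{T:flat}
Suppose $\Gamma$ contains no expanders and lies in $\LHF$, and the orders of its finite subgroups are invertible in $R$. Let $M$ be a split insular $\Gamma$-module. Then $\Tor_i^\Lambda(V,M)=0$ for all $i\ge1$ and all right $\Lambda$-modules $V$ that are flat over $R$.
\end{Thm}

\begin{proof}
Let $\mathcal T$ be the class of right $\Lambda$-modules $W$ with $\Tor_i^\Lambda(W,M)=0$ for all $i\ge1$. It is closed under direct summands, and by Corollary \ref{C:FP} under direct products. By dimension shifting, it contains $W$ whenever there is an exact sequence $0\to W\to W^0\to\cdots\to W^k\to0$ with all $W^j$ in $\mathcal T$.

For a left $\Gamma$-set $\Omega$, let $V^\Omega$ be the module of all maps $f\colon\Omega\to V$, with the action $(f\gamma)(\omega)=f(\gamma\omega)\gamma$. We show by induction on $\alpha$ that $V^{\Gamma/H}\in\mathcal T$ for all subgroups $H$ in $\mathrm{H}_\alpha\mathcal F$. The case $H=\Gamma$ is the theorem.

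The map that sends $f$ to the formal sum with coefficients $v_x=f(x^{-1})x^{-1}$ is an isomorphism $V^\Gamma\cong V[[\Gamma]]$. So $V^\Gamma\in\mathcal T$ by Lemma \ref{L:series}. If $H$ is finite, averaging over the cosets of $H$ shows that $V^{\Gamma/H}$ is a direct summand of $V^\Gamma$.

For the inductive step, let $H$ act on a contractible complex $E$ of dimension $k$ as in the definition, and let $\Omega_j$ be the set of $j$-cells of $\Gamma\times_HE$. The cellular cochains of this space with coefficients in $V$ give an exact sequence
\[
0\to V^{\Gamma/H}\to V^{\Omega_0}\to\cdots\to V^{\Omega_k}\to0 .
\]
Each $V^{\Omega_j}$ is a product of modules $V^{\Gamma/H'}$ with $H'$ lower in the hierarchy. Hence $V^{\Gamma/H}\in\mathcal T$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Corollary \ref{C:FP} gives (1)$\Rightarrow$(3), the implication (3)$\Rightarrow$(2) is immediate, and Proposition \ref{P:converse} gives (2)$\Rightarrow$(1).

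For the last statement, let $W$ be any right $\Lambda$-module. The weak dimension of $R$ is at most $g$, so the $g$-th syzygy $V$ in a free $\Lambda$-resolution of $W$ is flat over $R$. By Theorem \ref{T:flat},
\[
\Tor_{g+1}^\Lambda(W,M)=\Tor_1^\Lambda(V,M)=0 .
\]
Thus the $g$-th syzygy in a resolution of $M$ by finitely generated projective modules is flat. It is also finitely presented, so it is projective.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Proposition \ref{P:admissible} and the Main Theorem, it remains to see that a group with torsion is not weakly regular coherent. Let $H=\langle x\rangle$ be a nontrivial finite cyclic subgroup. Right multiplication by $x-1$ on $\ZZ[\Gamma]$ preserves the span of each coset $\gamma H$, so it is an admissible presentation of $\ZZ[\Gamma/H]$. The restriction of this module to $H$ has the trivial module $\ZZ$ as a summand. Its projective dimension is therefore infinite.
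\end{proof}

\begin{Ex}
The bound $g$ is attained by $\Lambda\otimes_RN$, where $N$ is a finitely generated $R$-module of projective dimension $g$.

It can also be attained by a module that is free over $R$. Let $R=\ZZ$ and let $\Gamma$ be infinite cyclic with generator $x$. The ideal $M=(2,x-1)$ of $\Lambda$ has the presentation $c\mapsto((x-1)c,-2c)$. This is admissible because $c$ and $2c$ have the same support. The ideal is free over $\ZZ$, but it is not projective over $\Lambda$, since $\Lambda/M$ has projective dimension two. So for lean insular modules, flatness over $R$ does not imply flatness over $R[\Gamma]$. This possibility was left open in \cite{Go}.
\end{Ex}

\subsection{The Cartan map}

For $K$-theory one needs resolutions whose maps are bicontrolled. Theorem \ref{T:flat} recovers this control, which was given up in Section \ref{S:modules}.

\begin{Prop}\label{P:control}
Under the hypotheses of Theorem \ref{T:flat}, every presentation $\varphi\colon F_1\to F_0$ of $M$ by finitely generated free modules is admissible.
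\end{Prop}

\begin{proof}
As $M$ is of type $\FP$, there is a map $\psi\colon F_2\to F_1$ from a finitely generated free module onto $\ker\varphi$. Let $(A_j,u_j)$, $j\in J$, be all the pairs consisting of a finite set $A_j$ and an element $u_j\in F_1$ with $\varphi(u_j)\in F_0(A_j)$.

Let $W_b\subset\Lambda^J$ consist of the families whose $j$-th member is supported in $A_j[b]$ for every $j$. The union $W$ of the $W_b$ is a right $\Lambda$-submodule. Each $\Lambda^J/W_b$ is a product of free right $R$-modules, so it is flat by Chase's theorem \cite{Ch}, because $R$ is left noetherian. The direct limit $V=\Lambda^J/W$ is then flat over $R$, and $\Tor_1^\Lambda(V,M)=0$.

The family $(u_j)$ represents a cycle in $V\otimes_\Lambda F_1$, and hence a boundary. So there are elements $w_j\in F_2$ and a single number $b$ with $u_j-\psi(w_j)\in F_1(A_j[b])$ for all $j$. Applying $\varphi$ gives $\varphi(u_j)\in\varphi F_1(A_j[b])$.
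\end{proof}

Let $R$ be commutative. Carlsson and Goldfarb \cite{CG16} define an exact category $\mathbf B(R[\Gamma])$. Its objects are the finitely generated $\Lambda$-modules that are lean and insular when filtered as quotients of finitely generated free modules. Its exact sequences are the short exact sequences with bicontrolled maps. They show that the Cartan map from $K(R[\Gamma])$ to the $K$-theory of this category is an equivalence if $R$ has finite global dimension and $\Gamma$ has FAD and a finite $K(\Gamma,1)$.

\begin{Cor}
Let $R$ be a commutative noetherian ring of finite global dimension. Suppose $\Gamma$ contains no expanders and lies in $\LHF$, and the orders of its finite subgroups are invertible in $R$. Then the Cartan map $K_n(R[\Gamma])\to K_n(\mathbf B(R[\Gamma]))$ is an isomorphism for all $n\ge0$.
\end{Cor}

\begin{proof}
Let $M$ be an object, filtered as a quotient of $F_0$, and let $K$ be the kernel. Choose $\varphi\colon F_1\to F_0$ with image $K$ and $F_1$ finitely generated and free. By Proposition \ref{P:control}, the filtrations $\varphi F_1(A)$ and $K\cap F_0(A)$ of $K$ agree up to a bounded enlargement of $A$. The first is lean and the second is insular. So $0\to K\to F_0\to M\to0$ is an exact sequence in $\mathbf B(R[\Gamma])$.

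By the Main Theorem, repeating this produces a projective kernel after finitely many steps. Finitely generated projective modules are objects of $\mathbf B(R[\Gamma])$ \cite[Example 3.4]{Go}, and they are closed under extensions and kernels of epimorphisms. Quillen's resolution theorem \cite[\S4]{Qu} now applies.
\end{proof}

In \cite{Go}, weak regular coherence is one of several conditions used to study the assembly map. Our results verify that condition for every group with a finite $K(\Gamma,1)$ and no expanders. They do not address the other conditions, and we make no claim about assembly maps.

\subsection{Groups that contain expanders}

Theorem \ref{T:flat} allows resolutions to be carried over to quotient groups. The point of the next theorem is that $L$ depends neither on the ring nor on the ranks of the modules.

\begin{Thm}\label{T:quotient}
Let $\Gamma_0$ be a torsion-free group in $\LHF$, with a fixed finite generating set and with FAD. For every integer $b\ge1$ there is a number $L=L(\Gamma_0,b)$ with the following property.

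Let $\pi\colon\Gamma_0\to\Gamma$ be an epimorphism that is injective on $e[L]$, and give $\Gamma$ the image generating set. Let $M$ be the cokernel of a $b$-bicontrolled map $\varphi$ between finitely generated free $R[\Gamma]$-modules. Then $M$ is of type $\FP$. If $R$ has global dimension $g<\infty$, then $M$ has a resolution of length at most $g$ by finitely generated projective modules.
\end{Thm}

\begin{proof}
Let $k$ be the asymptotic dimension of $\Gamma_0$, and put $c=2b(k+1)$. Cover $\Gamma_0$ by $k+1$ uniformly bounded $(2b+2c)$-disjoint families, and enlarge their members by $c$. This gives $2b$-disjoint families $\mathcal W^0,\ldots,\mathcal W^k$ of sets of diameter at most some $D$, such that each ball of radius $c$ lies in a member of one of them. Put $L=D+3b$.

The matrix entries of $\varphi$ are supported in $e[b]$. They lift uniquely to elements of $R[\Gamma_0]$ supported in $e[b]$, which define a map $\tilde\varphi\colon\tilde F_1\to\tilde F_0$. We claim that $\tilde\varphi$ is $c$-bicontrolled.

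Suppose first that $u\in\tilde F_1$ is supported in a ball $x[D]$, and let $S\subset x[D+b]$ be the support of $\tilde\varphi u$. Since $\varphi$ is $b$-bicontrolled and $\pi(S[b])=\pi(S)[b]$, there is $u'\in\tilde F_1(S[b])$ such that $\tilde\varphi u'$ and $\tilde\varphi u$ have the same image under $\pi$. Both are supported in $x[L]$, where $\pi$ is injective. So $\tilde\varphi u'=\tilde\varphi u$.

Now let $u$ be arbitrary, with support $A_0$, and let $S$ be the support of $\tilde\varphi u$. Write $W^j$ for the union of the family $\mathcal W^j$, and let $u_\alpha$ be the restrictions of $u$ to the members of $\mathcal W^0$. The elements $\tilde\varphi u_\alpha$ have pairwise disjoint supports. Their sum is $\tilde\varphi u-\tilde\varphi(u|_{A_0\setminus W^0})$, so each of them is supported in $S\cup(A_0\setminus W^0)[b]$. Replace each $u_\alpha$ as in the previous paragraph. This leaves $\tilde\varphi u$ unchanged and moves the support of $u$ into
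\[
A_1=\big(S\cup(A_0\setminus W^0)\big)[2b].
\]
Doing the same with $\mathcal W^1,\ldots,\mathcal W^k$, we move it successively into the sets $A_{j+1}=(S\cup(A_j\setminus W^j))[2b]$.

Suppose $x\in A_{k+1}$ is not in $S[c]$. Going backwards, we find points $x_j\in A_j\setminus W^j$ for $j=k,\ldots,0$, all in $x[c]$. This is impossible, because $x[c]$ lies in some $W^j$. Hence $A_{k+1}\subset S[c]$, which proves the claim.

The cokernel $\tilde M$ of $\tilde\varphi$ is thus a lean insular $\Gamma_0$-module. Since $\Gamma_0$ has FAD, it contains no expanders, and the Main Theorem gives a resolution of $\tilde M$ of the stated kind over $R[\Gamma_0]$. The right $R[\Gamma_0]$-module $R[\Gamma]$ is free over $R$. By Theorem \ref{T:flat}, tensoring with it keeps the resolution exact. The result is a resolution of $R[\Gamma]\otimes_{R[\Gamma_0]}\tilde M=M$.
\end{proof}

We apply this to graphical small cancellation groups. Osajda \cite{Os} constructs a $C'(1/6)$ labelling, over a finite alphabet, of a sequence of expander graphs $\Theta_1,\Theta_2,\ldots$ with girths tending to infinity. For a set of indices $J$, let $\Gamma_J$ be the group whose relators are the labels of the cycles in the graphs $\Theta_j$, $j\in J$. We need three standard facts \cite{Gr,Ol,Os}.
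\begin{itemize}
\item For $j\in J$, the graph $\Theta_j$ embeds in the Cayley graph of $\Gamma_J$.
\item For finite $J$, the group $\Gamma_J$ is torsion-free and hyperbolic. It therefore has a finite classifying space, and it has FAD \cite{Ro}.
\item If a nonempty cyclically reduced word is trivial in $\Gamma_J$, then one of its cyclic permutations contains more than half of the label of a simple cycle in some $\Theta_j$, $j\in J$.
\end{itemize}
Passing to a sparse subsequence of relators is a known device. It is used in \cite{Gr} to obtain lacunary hyperbolic groups.

\begin{Cor}
There is an infinite set $J$ such that $\Gamma_J$ is weakly coherent and weakly regular coherent. This group contains expanders.
\end{Cor}

\begin{proof}
Start with $j_1=1$. Given $J_b=\{j_1,\ldots,j_b\}$, let $L_b=L(\Gamma_{J_b},b)$, and choose $j_{b+1}>j_b$ so that $\Theta_j$ has girth greater than $4L_b$ for all $j\ge j_{b+1}$. Let $J$ be the union of the $J_b$.

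By the third fact, a word of length at most $2L_b$ that is trivial in $\Gamma_J$ can be shortened to the empty word using only relators indexed by $J_b$. So $\Gamma_{J_b}\to\Gamma_J$ is injective on $e[L_b]$. Every admissible presentation over $R[\Gamma_J]$ is $b$-bicontrolled for some $b$, and Theorem \ref{T:quotient} applies to it.
\end{proof}

\end{document}
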